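# Fields interpretable in o-minimal structures expanded by Dedekind cuts

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: Primary 03C64; Secondary 03C45, 12J10.*

**Abstract.** Let $M$ be an o-minimal expansion of a real closed field, with no restriction on growth. Expand $M$ by any family of Dedekind cuts or, more generally, of externally definable sets. We show that every infinite field interpretable in the expansion is definably isomorphic to the residue field of a unique definable convex subring of $M$, or to the algebraic closure of that residue field. We also prove uniform finiteness in all imaginary sorts, which answers a question of Halevi, Hasson and Peterzil.

## 1. Introduction

This paper takes up the model theory of Dedekind cuts in o-minimal fields, developed by Tressl in [Tr1] and [Tr2]. We first fix the vocabulary needed to state the results.

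Let $M$ be an o-minimal expansion of a real closed field, in a language $\mathcal L$. A cut $p$ of $M$ is given by an initial segment $p^L$, and $(M,p^L)$ is $M$ with a predicate for this segment. We allow any number of cuts at once, and also their analogues in several variables.

**(1.1) Definition.** A subset of $M^n$ is **externally definable** if it is the trace on $M^n$ of a set definable in an elementary extension of $M$. An **external expansion** of $M$ is an expansion by a family of such sets.

Convex sets are externally definable. Thus $(M,p^L)$, the $T$-convex valued fields of [vdD-L], and the expansion of $M$ by all its cuts are external expansions.

**(1.2) Definition.** The **invariance ring** of a convex subgroup $G$ of $(M,+)$ is the convex subring
$$V(G):=\{a\in M\mid aG\subseteq G\}.$$
For a cut $p$ we put $G(p):=\{a\mid a+p^L=p^L\}$ and $V(p):=V(G(p))$. The residue field of a convex subring $V$ is denoted by $k(V)$. It is real closed, and $k(M)=M$.

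When $M$ is polynomially bounded with archimedean prime model, [Tr2] describes the sets definable in $(M,p^L)$. The description rests on the valuation property, which fails once an exponential function is definable. Moreover, the new structures that come with a cut, such as $k(V(p))$, its value group and $M/G(p)$, are quotients of definable sets. Our aim is to find all fields among such quotients, for every $M$ and every external expansion. Interpretations and definitions may always use parameters.

**Theorem A** (see (5.3)). *Let $\mathcal M$ be elementarily equivalent to an external expansion of an o-minimal field, and let $M$ be its $\mathcal L$-reduct. Let $F$ be an infinite division ring interpretable in $\mathcal M$. Then there is a unique convex subring $V$ of $M$, definable in $\mathcal M$, such that $F$ is definably isomorphic to*
$$k(V),\qquad k(V)(\sqrt{-1}),\qquad\text{or the quaternions over }k(V).$$

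In particular every infinite interpretable field is real closed, or algebraically closed of characteristic $0$. In the setting of [Tr2] the list is very short: $(M,p^L)$ interprets only $M$, $k(V(p))$ and their algebraic closures, see (5.4).

**Theorem B** (see (2.4)). *Let $\mathcal M$ be as in Theorem A. In every definable family of interpretable sets, the finite members have bounded size.*

For $\mathcal M=M$, Theorem A is due to Pillay [Pi] and to Otero, Peterzil and Pillay [OPP]. For $T$-convex valued fields with $T$ power bounded, the interpretable fields were classified by Hasson and Peterzil [HP] and by Halevi, Hasson and Peterzil [HHP1]. That work uses the description of unary definable sets by balls, which ties every interpretable field to one of four known sorts. No such list of sorts is available in our generality. To our knowledge Theorem A is new for exponential $T$-convex valued fields, and also for a pure real closed field with arbitrary cuts. At the end of §3 of [HHP2] it is asked whether $T$-convex valued fields have uniform finiteness in imaginary sorts when $T$ is not power bounded. Theorem B gives a positive answer.

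The valuation property is replaced by (5.2). There we start with an arbitrary one-dimensional piece of $F$ and use slopes of curves as a new coordinate on it. In this coordinate the piece becomes an interval of $M/G$, for a convex subgroup $G$. On $M/G$ there is a differential calculus with derivatives in $k(V(G))$, and differentiating the multiplication of $F$ finishes the proof.

Several ideas are borrowed. Passing to a unary quotient and to a box of maximal dimension follows [HHP1]. Differentiating multiplication comes from [OPP], translating away from generic points from [Mar], and comparing curves by their slopes from [PS]. Section 3 is close to [MMS] and [SW]. The reduction of uniform finiteness to discrete unary quotients appears in [Jo] and [HHP2].

In section 6 we show that

(a) an exponential $T$-convex valued field interprets infinitely many fields, no two definably isomorphic, so the classification of [HHP1] does not extend verbatim;

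(b) Theorem A fails for general weakly o-minimal expansions of fields.

## 2. Honest definitions and uniform finiteness

Theorems A and B pass from an elementary extension of $\mathcal M$ down to $\mathcal M$. So, up to and including (5.3), $\mathcal M$ is a large saturated model. *Definable* refers to $\mathcal M^{\rm eq}$, while *$\mathcal L$-definable* refers to $M$. Parameter sets $A,B$ are small. For o-minimality we refer to [vdD].

The following is the only property of external expansions that we need.

**(2.1) Theorem.** *For every definable $X\subseteq M^n$ there is an $\mathcal L$-definable family $(X_b)$ such that each finite, and hence each countable, subset of $X$ is contained in some $X_b\subseteq X$.*

*Proof.* In an external expansion every definable set is externally definable ([Sh]; see [BP] for the o-minimal case). For externally definable sets, the assertion about finite subsets is the existence of honest definitions ([ChS], §1; [Si], Chapter 3). For subsets of a given size this assertion is first order, and it passes to fibres. Hence it holds in $\mathcal M$. Countable subsets are covered by saturation. □

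Taking $n=1$, we see that every definable subset of $M$ is a finite union of convex sets. By saturation, the number of convex components is bounded in definable families. So $\mathcal M$ has a weakly o-minimal theory.

**(2.2) Definition.** A **line** is an infinite quotient $D=I/E$, where $I\subseteq M$ is definable and convex and $E$ is a definable equivalence relation with convex classes. The class of $a\in I$ is written $\bar a$, and likewise for tuples.

A line is linearly ordered, and its definable subsets are finite unions of convex sets.

**(2.3) Proposition.** *Only finitely many elements of a line have an immediate successor.*

*Proof.* Suppose not, and write $e+1$ for the successor of $e$. Apply (2.1) to $\{(x,y)\mid \bar y=\bar x+1\}$ and use definable choice in $M$. We get an interval $I_0\subseteq I$ meeting infinitely many classes, and an $\mathcal L$-definable $g:I_0\to I$ with $\overline{g(x)}=\bar x+1$. By saturation there is a class $e$ with $e+j\subseteq I_0$ for all $j\in\mathbb N$.

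Let $(X_b)$ be a family as in (2.1) for $E\cap I_0^2$, with all $X_b\subseteq I_0^2$. Call $b$ *short* if
$$(u,v)\in X_b,\quad (v',w)\in X_b,\quad v'\le v\quad\text{imply}\quad w<g(u).$$
This is an $\mathcal L$-definable condition, and it holds whenever $X_b\subseteq E$. Put
$$P_b:=\{u\mid \text{there is }(u,v)\in X_b\text{ with }\bar v>\bar u\},$$
and let $n$ bound the number of convex components of all $P_b$.

If $b$ is short, then $P_b$ does not contain two consecutive classes $e'$, $e'+1$. Otherwise take $(u,v)\in X_b$ with $u\in e'<\bar v$, then $v'\in e'+1$ with $v'\le v$, and then $(v',w)\in X_b$ with $\bar w>e'+1$. This gives $w>g(u)$. It follows that, for short $b$, the set $P_b$ cannot meet $3n+1$ consecutive classes.

Fix $x\in e$ and let $x\le y\le g(x)$. We claim that
$$y\in e\iff\text{there is a short $b$ with }(g^j(x),g^j(y))\in X_b\text{ for }j=0,\dots,3n.$$
If $y\in e$, these pairs lie in $E$ and (2.1) applies. If $y\notin e$, then for any such $b$ all $g^j(x)$ would lie in $P_b$, which is impossible.

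Hence $e\cap[x,\infty)$ is $\mathcal L$-definable, and $e$ has a supremum $s_0\in M$. In the same way $e+j$ has a supremum $s_j$, and $s_j<s_{j+2}$. Each $s_j$ lies in the definable set $Q$ of maxima and minima of classes. So $Q$ contains some interval $[s_j,s_{j+2}]$. But this interval meets only finitely many classes, and each class has at most two points in $Q$, a contradiction. □

**(2.4) Theorem.**

(i) *In a definable family of sets in $\mathcal M^{\rm eq}$, the finite members have bounded size.*

(ii) *Every infinite definable set contains a definable injective image of a dense line without endpoints.*

*Proof.* Write a definable set $X$ as the image of a definable map $f:Y\to X$ with $Y\subseteq M^n$. We induct on $n$. All constructions are uniform in families.

Let $n=1$, and let $Y'$ be the union of the first convex components of the fibres of $f$. Then $f(Y')=X$, the set $Y'$ is a union of boundedly many convex sets, and on each of them $f$ has convex fibres. If $X$ is infinite, one of them gives a line which injects into $X$. By (2.3) this line has a dense open interval. If a family had finite members of unbounded size, saturation would give a line in which every non-maximal element has an immediate successor. This contradicts (2.3).

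Let $n>1$. For $a\in M^{n-1}$ let $X^a$ be the image of $f(a,\cdot)$. By the case $n=1$, the finite sets $X^a$ have size at most some $N$. If some $X^a$ is infinite, then so is $X$, and (ii) holds for $X$. Otherwise order $X^a$ according to the first components of the fibres of $f(a,\cdot)$, and let $f_i(a)$ be its $i$-th element. The images of the partial maps $f_1,\dots,f_N$ cover $X$, so both assertions follow by induction. □

**From now on all lines are dense and without endpoints.** In particular $M$ itself is a line.

## 3. Generic points of lines

A **box** is a product of nonempty open intervals of lines. Let $c$ belong to a line $D$. The conditions $c<x<d$, for $d\in D$ with $d>c$, generate a complete global type which is invariant over $c$. We write $c_+$ for a realization of this type over $c$ and all parameters under consideration. The element $c_-$ is defined symmetrically.

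**(3.1) Definition.** A tuple $e\in D_1\times\dots\times D_n$ is **generic over** $A$ if no $e_i$ is algebraic over $A$ and the other coordinates.

Since lines are ordered, an element of a line which is algebraic over a set is definable over it.

**(3.2) Lemma.** *Let $e$ be generic over $A$.*

(i) *If $b$ realizes over $Ae$ a global $A$-invariant type, then $e$ is generic over $Ab$.*

(ii) *If $c\in\operatorname{dcl}(Ae)$ belongs to a line, then $(e,c_+)$ and $(e,c_-)$ are generic over $A$.*

(iii) *Every $A$-definable set containing $e$ contains a box around $e$.*

(iv) *Let $X$ be $A$-definable with $(e,(e_i)_+)\in X$. Then there is a box $U=U_1\times\dots\times U_n$ around $e$ such that $(x,c)\in X$ for all $x\in U$ and all $c\in U_i$ with $c>x_i$. The symmetric statement holds for $(e_i)_-$.*

*Proof.* For (i) and (ii) fix $i$, and let $B$ consist of $A$ and the $e_j$ with $j\ne i$.

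(i) Take infinitely many conjugates of $e_i$ over $B$, and a realization $b'$ of the invariant type over $B$ and all of them. They remain conjugate over $Bb'$. Hence $e_i\notin\operatorname{acl}(Bb)$.

(ii) By density $c_+\notin\operatorname{acl}(Ae)$. We show $e_i\notin\operatorname{acl}(Bc_+)$. If $c\in\operatorname{acl}(B)$, this follows from (i). Otherwise suppose $e_i=g(c_+)$ and write $c=\varphi(e_i)$, with $g,\varphi$ definable over $B$. Then $\varphi\circ g$ is constant with value $c$ on an interval $(c,d)$. Consider the set of all $x$ such that $\varphi\circ g$ has the constant value $x$ immediately to the right of $x$. It is $B$-definable and contains $c\notin\operatorname{acl}(B)$, so it contains a neighbourhood of $c$. Thus it meets $(c,d)$, which is absurd.

(iii) Let $X$ be the set. Its fibre over $(e_1,\dots,e_{n-1})$ contains $e_n$ in its interior, so it contains $[c,d]$ for $c=(e_n)_-$ and $d=(e_n)_+$. By (ii), $(e_1,\dots,e_{n-1})$ is generic over $Acd$. Apply induction to $\{x\mid \{x\}\times[c,d]\subseteq X\}$.

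(iv) Put $d=(e_i)_+$. The set of $x$ such that $x_i<d$ and $(x,c)\in X$ for all $c\in(x_i,d)$ contains $e$, and $e$ is generic over $Ad$. Apply (iii). □

We use three consequences without further comment.

- The set of realizations of $\operatorname{tp}(e/A)$ contains a box around $e$, by (iii) and saturation.
- Every box around $e$ can be shrunk so that $e$ stays generic over its endpoints, by (ii).
- Let $U$ be a box with lower endpoints $d_1,d_2,\dots\in A$. Realizing $(d_1)_+,(d_2)_+,\dots$ in turn gives a point $x\in U$ such that $(e,x)$ is generic over $A$. This works simultaneously for several pairs $(e,A)$.

**(3.3) Lemma.**

(i) *Let $e$ and $e'$ each lie in a product of $n$ lines. If $e$ is generic over $A$ and $e\in\operatorname{dcl}(Ae')$, then $e'$ is generic over $A$. In particular, a generic tuple stays generic when some of its coordinates are replaced by representatives in $M$.*

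(ii) *If $a\in M^n$ and $\bar a$ is generic over $A$, then every $A$-definable set $P\ni a$ contains the preimage of a box around $\bar a$.*

*Proof.* (i) We use dp-rank, for which see [Si]. It does not increase under definable maps, it is subadditive [KOU], and it equals $1$ on lines because weakly o-minimal theories are dp-minimal. A box in a product of $n$ lines has dp-rank $n$, so $e$ has dp-rank $n$ over $A$. A non-generic $n$-tuple is definable from $n-1$ of its coordinates, so it has smaller dp-rank.

(ii) Fix all coordinates of $a$ except $a_i$. Only finitely many classes meet both the corresponding fibre of $P$ and its complement. By (i), $\bar a_i$ is not one of them. Changing one coordinate at a time, we see that $P$ contains all representatives of $\bar a$. Now apply (3.2)(iii) to the set of tuples all of whose representatives lie in $P$. □

A **lift** of a map $\varphi$ from a box to a line is an $\mathcal L$-definable function $f$ such that $\overline{f(a)}=\varphi(\bar a)$ on the preimage of the box.

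**(3.4) Proposition.** *Every definable map $\varphi$ from a box to a line has a lift of class $C^2$ on some smaller box.*

*Proof.* Choose a countably infinite subset $S_i$ of the $i$-th side of the box. Apply (2.1) to $\{(a,y)\mid\bar y=\varphi(\bar a)\}$ and use definable choice. We get an $\mathcal L$-definable $f:P\to M$ with $\overline{f(a)}=\varphi(\bar a)$ on $P$, such that the image $\bar P$ of $P$ contains $S_1\times\dots\times S_n$. Let $f$ and $\bar P$ be definable over $A\subseteq M$.

A formula witnessing non-genericity over $A$ holds at only $O(m^{n-1})$ points of a grid with $m$ points on each side. By compactness there is $a\in P$ with $\bar a$ generic over $A$. Then $a$ is generic in $M^n$, so $f$ is defined and $C^2$ near $a$. Now apply (3.3)(ii). □

## 4. Differentiation modulo a convex subgroup

In this section $G\ne M$ is a definable convex subgroup of $(M,+)$, possibly $0$. We put $D:=M/G$, $V:=V(G)$ and $k:=k(V)$. Let $\mathfrak m$ be the maximal ideal of $V$ and $\operatorname{res}:V\to k$ the residue map. Both $D$ and $k$ are lines.

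**(4.1) Definition.** A $D$-valued map $\varphi$ is **smooth at** $e\in D^n$ if, on some box around $e$, it has a $C^1$ lift $f$ with the following properties:

- the partial derivatives $\partial_if$ take values in $V$;
- $\operatorname{res}\partial_if(a)$ depends only on $\bar a$, and does so continuously.

The **differential** is $d\varphi(e):=(\operatorname{res}\partial_if(a))_i$, where $\bar a=e$. Maps into $D^m$ are treated coordinatewise.

**(4.2) Lemma.**

(i) *The differential does not depend on the lift.*

(ii) *Compositions of smooth maps are smooth, and the chain rule holds.*

(iii) *If all members of a definable family $(\varphi_\lambda)$ are smooth at $e$, then $\lambda\mapsto d\varphi_\lambda(e)$ is definable.*

*Proof.* (i) The difference $h$ of two lifts takes values in $G$. Suppose $\operatorname{res}\partial_ih(a)\ne0$. By continuity, $\partial_ih$ is a unit of $V$ along a segment in direction $i$ of some length $\delta\notin G$. By the mean value theorem, $h$ changes along this segment by a unit times $\delta$. This is not in $G$, a contradiction.

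(ii) Take a closed cube around $a$, inside the preimage of the box, whose radius is not in $G$. On it the $|\partial_if|$ attain their maxima, so they are bounded by some $\mu\in V$ with $\mu\geq1$. Since $\varepsilon\notin G$ implies $\varepsilon/n\mu\notin G$, the mean value theorem shows that $\varphi$ is continuous. Hence lifts can be composed on a smaller box, and the chain rule in $M$ applies.

(iii) It is a first order condition that some instance of a given $\mathcal L$-formula witnesses smoothness and gives a certain differential. By saturation, finitely many $\mathcal L$-formulas serve for all $\lambda$. □

**(4.3) Proposition.** *An $A$-definable $D$-valued map $\varphi$ on a subset of $D^n$ is smooth at every point of its domain which is generic over $A$.*

*Proof.* Smoothness is preserved by automorphisms over $A$, and the realizations of a generic type contain a box. So it suffices to find one smooth point in a given box. By (3.4) we have a $C^2$ lift $f$ on a smaller box, with all data defined over some $B$. Let $\bar a$ be generic over $B$ in this box. By (3.3)(ii), each $B$-definable property of $a$ holds on the preimage of a box around $\bar a$. In particular it holds on closed segments starting at $a$, in the coordinate directions, of some length $\delta\notin G$.

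*First, $\partial_if(a)\in V$.* Otherwise the minimum $\mu$ of $|\partial_if|$ on such a segment in direction $i$ is not in $V$. Choose $0<g\in G$ with $\mu g\notin G$. Increasing $a_i$ by $g$ then changes $f$ by an element outside $G$. This is impossible for a lift.

*Second, $\partial_j\partial_if(a)\cdot G\subseteq\mathfrak m$.* Otherwise the minimum $\mu$ of $|\partial_j\partial_if|$ on such a segment in direction $j$ satisfies $\mu g\notin\mathfrak m$ for some $0<g\in G$. From $Vg\subseteq G$ we get $\delta/g\notin V$, hence $\mu\delta\notin V$. So $\partial_if$ changes along the segment by an element outside $V$. For small enough $\delta\notin G$ this contradicts the first assertion.

Both assertions hold on the preimage of a box around $\bar a$. By the mean value theorem, $\operatorname{res}\partial_if$ therefore induces a $k$-valued map $\psi$ on that box. Put $c=\psi(\bar a)$. By (3.2)(ii) and (iii), $c_-<\psi<c_+$ holds on a box around $\bar a$. Thus $\psi$ is continuous at $\bar a$. By (3.2)(iii) it is continuous on a box around $\bar a$. □

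## 5. Interpretable fields

Let $F$ be an infinite definable division ring. Let $D$ be a line, some interval of which injects definably into $F$. As $F$ has finite dp-rank, there is a largest $r\geq1$ such that a box $U\subseteq D^r$ admits a definable injection $\zeta:U\to F$. We call such a $\zeta$ a **chart** for $D$.

For a map $\gamma$ from a box in $D^m$ to $F$, a point $y$ of that box and $x\in U$, we put
$$\gamma_{x,y}(y'):=\zeta^{-1}\big(\zeta(x)+\gamma(y')-\gamma(y)\big).$$

**(5.1) Lemma.** *Let $F,\zeta,\gamma$ be defined over $A$, and let $(x,y)$ be generic over $A$. Then $\gamma_{x,y}$ is defined on a box around $y$ and is continuous at $y$. Moreover $y$ is generic over $A$ together with $\zeta(x)-\gamma(y)$.*

*Proof.* Fix $i\le m$ and a box $U'\subseteq U$ around $x$. We claim that there is a box $U''\times Y$ around $(x,y)$ such that
$$\zeta(x_1)+\gamma(y_2)-\gamma(y_1)\in\zeta(U')\tag{$*$}$$
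whenever $x_1\in U''$, and $y_1,y_2\in Y$ differ only in the $i$-th coordinate.

We may assume that $U'$ is defined over $A$. Write $y[c]$ for $y$ with its $i$-th coordinate replaced by $c$. By (3.2)(iv) it suffices to check $(*)$ for $x_1=x$, $y_1=y$ and $y_2=y[(y_i)_\pm]$. Suppose it fails for $(y_i)_+$; the other case is symmetric. By (3.2)(iv) there are a box $U''\subseteq U'$ and an interval $J$ such that
$$\zeta(x_1)+\gamma(y[c_2])-\gamma(y[c_1])\notin\zeta(U')\qquad\text{for all }x_1\in U''\text{ and }c_1<c_2\text{ in }J.$$
Then $(x_1,c)\mapsto\zeta(x_1)-\gamma(y[c])$ is injective on $U''\times J$. This contradicts the maximality of $r$ and proves the claim.

Apply the claim for $i=m,\dots,1$, each time with the previous $U''$ as the new $U'$. Moving from $y$ to $y'$ one coordinate at a time, we get $\gamma_{x,y}(y')\in U'$ for all $y'$ near $y$. This is the first assertion.

For $y'$ near $y$, the pair $(\gamma_{x,y}(y'),y')$ now has the same type over $A$ as $(x,y)$. It also gives the same element $g:=\zeta(x)-\gamma(y)$. Hence all $y'$ near $y$ are conjugate over $Ag$, and $y$ is generic over $Ag$. □

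In particular, given $\gamma$ and a box $U'\subseteq U$, there is $c\in F$ such that $\gamma+c$ maps some smaller box into $\zeta(U')$.

The next proposition is the heart of the proof.

**(5.2) Proposition.** *There is a definable convex subgroup $G\neq M$ such that an interval of $M/G$ injects definably into $F$.*

*Proof.* By (2.4) we may regard a line $D=I/E$ as a subset of $F$. Sums and products of elements of $D$ are taken in $F$, while $<$ denotes the order of $D$. Fix a chart $\zeta:U\to F$ for $D$, with everything defined over $A\subseteq M$.

**Step 1: a coordinate that detects the order of $D$.** Let $x\in U$, $y\in D$ and $\nu\in F$. Put $\varepsilon_j(x,y,\nu)=1$ if the $j$-th coordinate of
$$\zeta^{-1}\big(\zeta(x)+\nu(y'-y)\big)$$
is defined and greater than $x_j$ for all $y'>y$ close to $y$. Put $\varepsilon_j(x,y,\nu)=-1$ if it is defined and smaller than $x_j$ for all such $y'$, and $\varepsilon_j(x,y,\nu)=0$ otherwise.

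We find an index $j$, a sign $\eta=\pm1$ and a box $U_0\times Y\times\Lambda\subseteq U\times D\times D$ such that
$$\varepsilon_j(x,y,\mu-\lambda)=\eta,\quad\varepsilon_j(x,y,\lambda-\mu)=-\eta\qquad\text{for all }(x,y)\in U_0\times Y\text{ and }\lambda<\mu\text{ in }\Lambda.\tag{1}$$

Take $(x,y,\lambda)$ generic over $A$ and put $\nu:=\lambda_+-\lambda\ne0$. Then $(x,y)$ is generic over $A\nu$. By (5.1), the points
$$x^\pm(y'):=\zeta^{-1}\big(\zeta(x)\pm\nu(y'-y)\big)$$
are defined for $y'$ near $y$ and tend to $x$. As $x^+(y')\ne x$ for $y'\ne y$, weak o-minimality gives $j$ with $\eta:=\varepsilon_j(x,y,\nu)\ne0$.

By (3.2)(iv), adding $\nu(y'-y)$ moves the $j$-th coordinate of $x_1$ in direction $\eta$, for all $x_1$ near $x$ and all $y'>y$ near $y$. Taking $x_1=x^-(y')$ gives $\varepsilon_j(x,y,-\nu)=-\eta$. Now (1) follows from (3.2)(iv), applied to $(x,y,\lambda)$.

**Step 2: slopes.** We use (5.1) and (3.4), shrinking $Y$ and $\Lambda$ if necessary. There are $c\in F$ and a box $U_1\subseteq U$ such that
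$$\bar u(x,y,\lambda):=\zeta^{-1}\big(\zeta(x)-\lambda y+c\big)$$
is defined on $U_1\times Y\times\Lambda$ and has a $C^1$ lift $u=u(a,b,l)$, with values in $M^r$. Likewise there are $c'\in F$ and a box $\mathbf U\subseteq U_1^4$ such that
$$\bar S(x^1,\dots,x^4):=\zeta^{-1}\big(\zeta(x^1)-\zeta(x^2)+\zeta(x^3)-\zeta(x^4)+c'\big)$$
maps $\mathbf U$ into $U_0$, and its $j$-th coordinate has a $C^1$ lift $S$. Enlarge $A$ so that all these data are defined over it.

Fix $w=(a^1,\dots,a^4,b)\in M^{4r+1}$ with $\bar w\in\mathbf U\times Y$ generic over $A$, and write $a=(a^1,\dots,a^4)$. For $l\in I$ with $\bar l\in\Lambda$ put
$$s_i(l):=-\eta\cdot\partial_{a^i}S(a)\cdot\big(\partial_au(a^i,b,l)\big)^{-1}\cdot\partial_bu(a^i,b,l)\qquad(i=1,\dots,4),$$
whenever the $r\times r$ matrix in the middle is invertible. These are partial functions from $M$ to $M$, $\mathcal L$-definable over $Aw$. Put
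$$\Sigma(l_1,l_2,l_3,l_4):=s_1(l_1)+s_2(l_2)+s_3(l_3)+s_4(l_4).$$

*Claim.* Let $\bar l_1,\dots,\bar l_4\in\Lambda$, and suppose that $\bar w$ is generic over $B:=Al_1l_2l_3l_4$. Then $\Sigma(l_1,\dots,l_4)$ is defined. Suppose also that
$$\nu:=\bar l_1-\bar l_2+\bar l_3-\bar l_4$$
equals $\mu-\lambda$ for distinct $\lambda,\mu\in\Lambda$. Then $\Sigma(l_1,\dots,l_4)$ is positive if $\lambda<\mu$, and negative if $\lambda>\mu$.

To see this, put $t^i:=u(a^i,b,l_i)$ and $w':=(t^1,\dots,t^4,b)$. Since
$$\zeta(\bar a^i)=\zeta(\bar t^i)+\bar l_i\bar b-c,$$
we have $\bar w\in\operatorname{dcl}(B\bar w')$. By (3.3)(i), $\bar w'$ is generic over $B$, and both $w$ and $w'$ are generic in $M^{4r+1}$ over $B$. So the $\mathcal L$-definable map $w\mapsto w'$ has an invertible Jacobian matrix at $w$, and a local inverse that is $\mathcal L$-definable over $B$.

In particular $\Sigma$ is defined. Also $S(a)=Q(w')$, where $Q$ is the composition of $S$ with this inverse. The chain rule gives
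$$\Sigma(l_1,\dots,l_4)=\eta\cdot\partial_bQ(w').$$
By (3.3)(ii), on the preimage of a box around $\bar w'$ the function $Q$ is $C^1$, the sign of $\partial_bQ$ is constant, and $Q$ lifts the $j$-th coordinate of
$$(z^1,\dots,z^4,y')\mapsto\zeta^{-1}\big(\zeta(z^1)-\zeta(z^2)+\zeta(z^3)-\zeta(z^4)+\nu y'+c'\big).$$
For $z^i=\bar t^i$ this expression equals $\zeta^{-1}\big(\zeta(\bar S(\bar a))+\nu(y'-\bar b)\big)$. Hence $\partial_bQ(w')$ has the sign $\varepsilon_j(\bar S(\bar a),\bar b,\nu)$ whenever the latter is nonzero. The Claim now follows from (1).

**Step 3: classes are shorter than gaps.** Put $s:=s_1$. We use two global types in the home sort attached to a class $\lambda$, both invariant over $\lambda$:

- the *inner type* says that $x\in\lambda$, and $x\ge l$ for all $l\in\lambda$;
- the *outer type* says that $x$ lies above $\lambda$, and below all elements of $M$ above $\lambda$.

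Let $\bar l=\bar l'$ and $\bar m<\bar m'$ be in $\Lambda$, and assume that $\bar w$ is generic over $All'mm'$. We show that
$$s(l')-s(l)<s(m')-s(m).\tag{2}$$

Realize the outer type of $\bar m$ three times in succession, by $n_3,n_2,n_1$. Then
$$\bar m<\bar n_1<\bar n_2<\bar n_3<\bar m',$$
and by (3.2)(i) the tuple $\bar w$ stays generic over all these elements. The Claim gives
$$\Sigma(l,l,n_3,n_2)>0>\Sigma(l',l,n_1,n_2),$$
$$\Sigma(m',n_3,n_1,n_1)>0>\Sigma(m,n_3,n_3,n_1).$$
Subtracting within each line, we obtain
$$s(l')-s(l)<s_3(n_3)-s_3(n_1)<s(m')-s(m),$$
which is (2).

**Step 4: the group $G$.** It remains to remove the genericity assumption from (2). Choose $\lambda_0\in\Lambda$ with $(\bar w,\lambda_0)$ generic over $A$. By (3.3)(i), $\lambda_0$ is generic over $Aw$.

By (3.3)(ii) and o-minimality, there is an interval $\Lambda_1\subseteq\Lambda$ around $\lambda_0$ on whose preimage $s$ is defined, continuous, and either constant or strictly monotone. Apply (2) with $l=l'=m\in\lambda_0$ and with $m'$ realizing the outer type of $\lambda_0$. This shows that $s$ is strictly increasing there. We may assume that $\lambda_0$ is generic over $Aw$ and the endpoints of $\Lambda_1$.

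For $\lambda,\mu\in\Lambda_1$, let $\Psi(\lambda,\mu)$ say that (2) holds for all $l,l'\in\lambda$, all $m\in\mu$, and all $m'$ with $\mu<\bar m'\in\Lambda_1$. We check $\Psi(\lambda_0,\mu)$ for $\mu=(\lambda_0)_\pm$.

By (3.2)(ii) and (3.3)(i), $\bar w$ is generic over $Alm$ for any $l\in\lambda_0$ and $m\in\mu$. As $s$ is increasing, it is enough to prove (2) after increasing $l'$ and decreasing $m'$. So we may assume that $l'$ realizes the inner type of $\lambda_0$ and that $m'$ realizes the outer type of $\mu$, each over everything chosen before. Then $\bar w$ is generic over $All'mm'$ by (3.2)(i), and Step 3 applies.

By (3.2)(iv) there is an interval $\Lambda_2\subseteq\Lambda_1$ such that $\Psi(\lambda,\mu)$ holds for all distinct $\lambda,\mu\in\Lambda_2$. Consequently (2) holds for *all* $l,l',m,m'$ in the preimage $I_2$ of $\Lambda_2$ with $\bar l=\bar l'$ and $\bar m<\bar m'$. Indeed, if $\bar m=\bar l$, we first increase $m$ to a class between $\bar m$ and $\bar m'$. Put
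$$G:=\{g\in M\mid |g|<s(m')-s(m)\text{ for all }m,m'\in I_2\text{ with }\bar m<\bar m'\}.$$
This set is definable, convex, symmetric and proper. Since $\Lambda_2$ is dense, each difference $s(m')-s(m)$ is a sum of two such differences. So $2G\subseteq G$, and $G$ is a subgroup.

For $l,l'\in I_2$ we now have
$$\bar l=\bar l'\iff s(l')-s(l)\in G.$$
As $s(I_2)$ is convex, $s$ induces a definable bijection from $\Lambda_2\subseteq F$ onto an infinite convex subset of $M/G$. □

We can now prove the main theorem.

**(5.3) Theorem.** *There is a unique definable convex subring $V$ of $M$ such that $F$ is definably isomorphic to $k(V)$, to $k(V)(\sqrt{-1})$, or to the quaternions over $k(V)$.*

*Proof.* Take $G$ as in (5.2), and put $D:=M/G$, $V:=V(G)$ and $k:=k(V)$. Let $\zeta:U\to F$ be a chart for this $D$, with everything defined over $A$.

Suppose $(x,y)$ is generic over $A$ and the parameters of a map $\gamma$. Then $\gamma_{x,y}$ is definable from these parameters and $\zeta(x)-\gamma(y)$. By (5.1) and (4.3), it is smooth at $y$.

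Fix $x_0\in U$ generic over $A$, and put $\omega(z):=\zeta(z)-\zeta(x_0)$. For $\lambda\in F$ consider
$$\varphi_\lambda(z):=\omega^{-1}\big(\lambda\,\omega(z)\big),\qquad\sigma(z,z'):=\omega^{-1}\big(\omega(z)+\omega(z')\big).$$
Given $\lambda$, choose $x,x',x''\in U$ such that $(x_0,x,x',x'')$ is generic over $A$ and $(x,x',x'')$ is generic over $A\lambda$. Put $\gamma(z,z'):=\zeta(z)+\zeta(z')$. Near $x_0$ and near $(x_0,x_0)$ respectively, we have
$$\varphi_\lambda=\zeta_{x_0,x'}\circ(\lambda\zeta)_{x',x}\circ\zeta_{x,x_0},$$
$$\sigma=\zeta_{x_0,x''}\circ\gamma_{x'',(x,x')}\circ(\zeta_{x,x_0}\times\zeta_{x',x_0}).$$
Each factor is smooth at the relevant point. So $\sigma$ is smooth at $(x_0,x_0)$, and $\varphi_\lambda$ is smooth at $x_0$ for every $\lambda\in F$.

By (4.2)(iii), the map
$$J:F\to\operatorname{Mat}_r(k),\qquad J(\lambda):=d\varphi_\lambda(x_0),$$
is definable. Near $x_0$ we have
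$$\varphi_1=\mathrm{id},\qquad\varphi_{\lambda\mu}=\varphi_\lambda\circ\varphi_\mu,\qquad\varphi_{\lambda+\mu}=\sigma(\varphi_\lambda,\varphi_\mu),\qquad\sigma(z,x_0)=\sigma(x_0,z)=z.$$
By the chain rule, $J$ is a unital ring homomorphism. It is injective because $F$ is a division ring.

The set $\{c\in k\mid c\cdot1\in J(F)\}$ is an infinite definable subfield of the line $k$. It contains an interval, so it equals $k$. Thus $J(F)$ is a finite-dimensional division algebra over the real closed field $k$. By Frobenius' theorem it is isomorphic to $k$, to $k(\sqrt{-1})$ or to the quaternions over $k$. The isomorphism is $k$-linear, hence definable.

For uniqueness, let $V$ and $W$ be two such rings. They give definable homomorphisms $\alpha:V\to F$ and $\beta:W\to F$ whose kernels are the maximal ideals. The definable ring $\{t\in V\cap W\mid\alpha(t)=\beta(t)\}$ contains $\mathbb Q$. By weak o-minimality it contains an interval with rational endpoints, hence it contains $[-1,1]$. So the two maximal ideals coincide, and $V=W$. □

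We return to the setting of [Tr2], whose notation and numbering we use in the next proof. No saturation is assumed from here on.

**(5.4) Corollary.** *Let $M$ be polynomially bounded with archimedean prime model, and let $p$ be a cut of $M$. Up to definable isomorphism, the infinite fields interpretable in $(M,p^L)$ are $M$, $k(V(p))$ and their algebraic closures.*

*Proof.* By Theorem A it suffices to show that no convex subring $W\ne M,V(p)$ is definable in $(M,p^L)$. Suppose one is. Then $p^L$ is not $\mathcal L$-definable. In some $(N,q^L)\succ(M,p^L)$ the upper edge $W^+$ has two realizations $\alpha,\beta$, with $\alpha$ inside the extension of $W$ and $\beta$ outside it.

By [Tr2], (4.2), every cut of $M$ realized in $M\langle\alpha\rangle$ has the form $a+b\,(W^+)^\lambda$ with $b,\lambda\ne0$. So its invariance ring is $W$. Hence $M\langle\alpha\rangle$ omits $p$, $G(p)^+$ and $V(p)^+$. It follows that the $M$-isomorphism $M\langle\alpha\rangle\to M\langle\beta\rangle$ sending $\alpha$ to $\beta$ respects the traces of $q^L$, $G(q)$ and $V(q)$.

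We claim that this isomorphism is elementary for $(N,q^L)$. If $p$ is dense, this is [Tr2], (2.2). Otherwise the isomorphism also respects the trace of $Z^*(\hat q)$, since that set is empty or is defined from $V(q)$ and one element of $M$. There are two cases.

- If $\operatorname{sign}p\ne0$, then $p^L$ and $G(p)$ are interdefinable over $M$. The claim follows from [Tr2], (3.6), by which the theory of a proper convex subgroup over a submodel is determined by these traces and by its multiplicative signature.
- If $\operatorname{sign}p=0$, the unique extension of $p$ to $M\langle\alpha\rangle$ also has signature $0$. Indeed, if it were an edge of a coset of a convex subgroup, that coset would meet $M$, because $p$ is omitted. The claim then follows from [Tr2], (4.8), which gives the same criterion for cuts whose restriction to the submodel has signature $0$.

Thus $\alpha$ and $\beta$ have the same type over $M$ in $(N,q^L)$, a contradiction. □

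## 6. Counterexamples

The following examples show in which ways Theorem A and its proof cannot be improved.

**(6.1) Example.** *In the exponential case a single valuation ring produces infinitely many fields.*

Let $M$ define the exponential function, and let $\mathcal O$ be a proper $T$-convex subring. For $b\ge1$,
$$V_b:=\{x\in M\mid |x|\le\exp(bc)\text{ for some }c\in\mathcal O\}$$
is a convex subring definable in $(M,\mathcal O)$. If $V_b=V_{b'}$, then $b/b'$ is a unit of $\mathcal O$. So there are infinitely many rings $V_b$. By the uniqueness part of Theorem A, their residue fields are pairwise not definably isomorphic. □

**(6.2) Example.** *Weak o-minimality cannot replace (2.1) in Theorem A.*

Let $\Gamma$ be the field of real algebraic numbers and let $M:=\mathbb R((t^\Gamma))$. Expand the real closed field $M$ by its natural valuation and by the multiplication of $\Gamma$ on the value group. The result has a weakly o-minimal theory, by the theorem in the appendix of [HHP2] that weakly o-minimal expansions of the value group of a real closed valued field preserve weak o-minimality. It interprets the countable field $\Gamma$. But the residue field of every convex subring of $M$ contains $\mathbb R$. □

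**(6.3) Example.** *Proposition (5.2) does not hold for interpretable groups.*

Let $M:=\mathbb R((t^{\mathbb Q}))$, with its natural valuation ring. The value group is an infinite interpretable group, and it is countable. On the other hand, for any convex subgroup $G\ne M$ every interval of $M/G$ is uncountable, since the real multiples of an element outside $G$ are distinct modulo $G$. □
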